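\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\val}{\mathsf{Val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Selling to Multiple Mean-Based Buyers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai, Weinberg, Wildenhain and Zhang~\cite{CWWZ23} proved that a seller who
repeatedly faces several i.i.d.\ mean-based buyers can collect almost the entire
expected welfare as revenue. We give a short, self-contained proof of their
theorem.

We use a first-price auction, mixed with a small lottery, in which each arm bids
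the logarithm of its age. One comparison between two arms shows that a
mean-based buyer rarely bids much below their value, \emph{whatever the other
buyers do}. The joint learning dynamics therefore never need to be analyzed.
The proof also does not need the values to be independent or identically
distributed.
\end{abstract}

\section{Introduction}\label{sec:intro}
Buyers in repeated auctions often leave their bidding to a learning algorithm.
Many familiar algorithms, including Multiplicative Weights and EXP3, are
\emph{mean-based}: they seldom choose an arm whose cumulative payoff is far
behind that of another arm. Braverman, Mao, Schneider and
Weinberg~\cite{BMSW18} introduced this notion and showed that a seller can take
nearly all of the surplus from one such buyer. Cai, Weinberg, Wildenhain and
Zhang~\cite{CWWZ23} extended this to any number of buyers. This paper reproves
their result.

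\medskip
\noindent\textbf{Main Result} (informal; see Theorem~\ref{thm:main}). Against
$n$ i.i.d.\ mean-based buyers, a sequence of auctions fixed in advance earns a
$1-\delta$ fraction of the optimal expected welfare, for any constant
$\delta>0$.

\medskip
The proof in~\cite{CWWZ23} assigns each value an intended arm in each phase and
shows that the buyers follow this schedule. An intended arm is attractive only
if the other buyers have followed the schedule too. This leads to an induction
over phases that propagates error terms, and to a second induction over values
within each phase. The auction also needs setup phases, surcharges and retired
arms.

\medskip
\noindent\textbf{Ruling Out Underbidding Is Enough.} Two observations remove
all of these steps. First, the revenue of a first-price auction is the highest
bid. So we need not know which arm a buyer pulls, who wins, or what utility
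anyone receives. A lower bound on the bids suffices. Second, if the bid attached
to an arm rises slowly enough, then any arm that bids well below the buyer's
value is beaten by a much older arm that bids only slightly more. This holds for
every history of play, so it can be applied to each buyer and each round
separately.

The resulting auction keeps all labels and prices in $[0,1]$, and it uses the
prior only to set an accuracy parameter. Its cost is a larger menu. The number
of arms is a constant independent of the horizon, as in~\cite{CWWZ23}, but ours
is $(n/\eps^2)^{1/\eps}$ for a loss of $4\eps$ per round, while theirs is about
$m/\delta$ for a prior with $m$ support points. The theorem itself places no
bound on this number.

\subsection{Related Work}\label{sec:related}
The closest work is~\cite{CWWZ23}, which contains the only earlier proof of the
multi-buyer theorem that we know of. We borrow the skeleton of their auction:
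arms start out dormant, then enter bids into a secondary auction, and move up
by one bid in each phase. Averaged over a phase, their payments are also those
of a first-price auction. The idea of opening arms one after another, cheap at
first and expensive later, is due to~\cite{BMSW18}. Mixing a small lottery into
a mechanism is a standard device. What we add is the logarithmic schedule and
the one-sided comparison of Lemma~\ref{lem:main}. Our proof invokes no result
from these papers.

For a single buyer, Deng, Schneider and Sivan~\cite{DSS19} extract nearly the
full surplus without a prior, using polynomially many arms.
Remark~\ref{rem:priorfree} gives a prior-free guarantee for several buyers. In
the other direction, \cite{BMSW18,KSS24,Zha26} design learning algorithms that
hold the seller to the revenue of Myerson's optimal auction.

\section{Preliminaries}\label{sec:prelim}
We work in the model of~\cite{CWWZ23}. A seller offers one item to $n$ buyers in
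each of $T$ rounds. The value $v_{i,t}$ of buyer $i$ in round $t$ is drawn from
a finitely supported distribution $\D$ on $[0,1]$, independently across buyers
and rounds. Asymptotic notation refers to $T\to\infty$, with $n$, $\D$ and the
accuracy fixed.

The seller chooses a finite set of \emph{arms}, common to all buyers and
rounds. Arms are labeled by distinct bids, and the \emph{null arm}, labeled $0$,
never receives the item or pays. If the buyers pull the arms $\vec b$ in round
$t$, then buyer $i$ receives the item with probability $a_{i,t}(\vec b)$ and
pays $p_{i,t}(\vec b)$. These rules must be:
\begin{itemize}
\item \emph{feasible}: $\sum_i a_{i,t}(\vec b)\le 1$, and a buyer $i$ who pulls
the arm labeled $b$ pays between $0$ and $b\cdot a_{i,t}(\vec b)$;
\item \emph{anonymous}: permuting the buyers' arms permutes their allocations
and payments in the same way;
\item \emph{monotone}: with the other buyers' arms fixed, $a_{i,t}$ and
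$p_{i,t}$ are nondecreasing in the label of buyer $i$'s arm.
\end{itemize}

\subsection{Learners and Benchmarks}
Let $\vec b_{-i,t}$ be the arms pulled in round $t$ by the buyers other than
$i$. At the start of round $s$, buyer $i$'s \emph{cumulative payoff} for arm $b$
at value $v$ is
\[
\sigma_{i,b,s}(v):=\sum_{t<s}\Big(v\cdot a_{i,t}(b;\vec b_{-i,t})
 -p_{i,t}(b;\vec b_{-i,t})\Big).
\]

\begin{definition}[Mean-Based Algorithm, \cite{BMSW18,CWWZ23}]\label{def:mb}
Say that arm $b$ \emph{trails} for buyer $i$ in round $s$ if
$\sigma_{i,b,s}(v_{i,s})<\sigma_{i,b',s}(v_{i,s})-\gamma T$ for some arm $b'$.
The buyer is \emph{$\gamma$-mean-based} if, whenever an arm trails, they pull it
with probability at most $\gamma$. The buyer is \emph{mean-based} if this holds
for some $\gamma=o(1)$.
\end{definition}

We assume nothing else about the buyers' algorithms, so the feedback model
(bandits or experts) plays no role. As in the main theorem of~\cite{CWWZ23},
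buyers consider all arms, including those labeled above their value. Different
buyers may use different algorithms, and we let $\gamma$ be the largest of
their $n$ parameters. The benchmark is the optimal expected welfare per round,
$\val_n(\D):=\E_{\vec v\sim\D^n}[\max_i v_i]$.

\section{Full Surplus Extraction with Slowly Rising Bids}\label{sec:FSE}

\begin{theorem}[Main theorem of~\cite{CWWZ23}]\label{thm:main}
For every $n$, every $\D$ and every constant $\delta\in(0,1)$, there is a
repeated auction whose expected revenue from any $n$ mean-based buyers is at
least $(1-\delta)\,T\cdot\val_n(\D)-o(T)$.
\end{theorem}

\noindent\textbf{Parameters.} Fix an integer $N\ge2$, to be chosen at the end,
and set
\[
\eps:=1/N,\qquad L:=n/\eps^2,\qquad K:=L^N,\qquad R:=\lceil T/K\rceil .
\]
Then $L\ge4$ is an integer and $\log_K L=\eps$. Round $t$ belongs to
\emph{phase} $\lceil t/R\rceil\in\{1,\dots,K\}$. There are $K$ arms, with labels
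\[
b_k:=\log_K k\qquad(k=1,\dots,K).
\]
In particular, $b_1=0$ is the null arm and $b_K=1$.

\subsection{Defining the Auction}
The arms become active one per phase, from the highest label down. Once active,
an arm climbs the ladder $b_2,b_3,\dots$ at one rung per phase. The ladder is
logarithmic, so an arm that is $L$ times as far along bids only $\eps$ more.

\begin{definition}[Rising-Bid Auction]
In phase $\tau$, arm $b_k$ has \emph{level} $\ell:=\max\{1,\,k+\tau-K\}$ and
\emph{proxy bid} $b_\ell$. The arm is \emph{dormant} if $\ell=1$ and
\emph{active} otherwise. In each round, let $x_i$ be the proxy bid of the arm
that buyer $i$ pulls, and let $S$ be the set of buyers with the highest proxy
bid.
\begin{itemize}
\item A buyer who pulls a dormant arm receives nothing and pays nothing.
\item A buyer $i$ who pulls an active arm has allocation and payment
\[
a_i:=\frac{\eps}{n}+(1-\eps)\,\frac{\ind[i\in S]}{|S|},
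\qquad p_i:=x_i\cdot a_i .
\]
\end{itemize}
\end{definition}

\begin{observation}\label{obs:valid}
The Rising-Bid Auction is feasible, anonymous and monotone, and its null arm is
always dormant.
\end{observation}
\begin{proof}
The rules treat the buyers symmetrically, and the allocations sum to at most
$\eps+(1-\eps)=1$. Since $\tau\le K$, arm $b_k$ has level at most $k$. So no
proxy bid exceeds its label, and $b_1$ is always dormant. A higher arm has a
weakly higher level, and hence weakly higher $x_i$ and $\ind[i\in S]/|S|$. Thus
$a_i$ and $p_i=x_ia_i$ are nondecreasing in buyer $i$'s arm.
\end{proof}

\subsection{Mean-Based Behavior}
The following lemma is deterministic. It holds for every sequence of arms that
the buyers may have pulled in the past.

\begin{lemma}\label{lem:main}
Fix a buyer $i$, a value $v\in[0,1]$, and a round $s$ in a phase $\tau\ge K/L$.
If the current proxy bid of arm $b$ is less than $v-2\eps$, then some arm $b'$
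satisfies
\[
\sigma_{i,b',s}(v)\ \ge\ \sigma_{i,b,s}(v)+R/2 .
\]
\end{lemma}
\begin{proof}
Let $\ell$ be the current level of $b$. This arm has been active in $\ell-1$
phases, counting the current one. Its payoff is at most $1$ in an active round
and is $0$ in a dormant round, so
\[
\sigma_{i,b,s}(v)\le(\ell-1)R .
\]

Since $\log_K\ell<v-2\eps\le1-2\eps$, we have $\ell<K/L^2$, and so
$L\ell<K/L\le\tau$. Each of the levels $1,\dots,\tau$ is occupied in phase
$\tau$. Let $b'$ be the arm at level $L\ell$. Its proxy bid has so far never
exceeded
\[
\log_K(L\ell)=\log_K\ell+\eps<v-\eps .
\]
Whenever it was active, it offered the item with probability at least $\eps/n$,
regardless of the other bids. Its payoff was therefore at least
$\eps^2/n=1/L$ in each active round, and $0$ in every other round. It has
already spent one full phase at each of the levels $2,\dots,L\ell-1$. Since
$L\ge4$,
\[
\sigma_{i,b',s}(v)\ \ge\ \frac{(L\ell-2)R}{L}\ \ge\ \Big(\ell-\frac12\Big)R
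\ \ge\ \sigma_{i,b,s}(v)+\frac R2 . \qedhere
\]
\end{proof}

\subsection{Analyzing the Revenue}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the Rising-Bid Auction. Since $K$ does not depend on $T$ and $\gamma=o(1)$,
we may assume that $\gamma<1/(2K)$. Then $R/2>\gamma T$.

Call round $s$ \emph{bad} if some buyer $i$ pulls an arm whose proxy bid is less
than $v_{i,s}-2\eps$. From phase $K/L$ on, Lemma~\ref{lem:main} shows that any
such arm trails for that buyer. By a union bound over the $n$ buyers and $K$
arms, each of these rounds is bad with probability at most $nK\gamma$. The
earlier phases contain at most $(K/L)R\le(T+K)/L\le\eps T+K$ rounds. So the
expected number of bad rounds is at most $\eps T+K+nK\gamma T$.

If round $s$ is not bad, its revenue is at least
\[
(1-\eps)\max_i x_i\ \ge\ \max_i x_i-\eps\ \ge\ \max_i v_{i,s}-3\eps .
\]
A bad round has nonnegative revenue, so it falls short of
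$\max_i v_{i,s}-3\eps$ by at most $1$. Summing over the rounds gives
\begin{equation}\label{eq:revenue}
\E[\text{revenue}]\ \ge\ \E\Big[\sum_{s=1}^T\max_i v_{i,s}\Big]
 -4\eps T-(nK\gamma T+K).
\end{equation}
The first term on the right is $T\cdot\val_n(\D)$, and $nK\gamma T+K=o(T)$. If
$\val_n(\D)=0$, the theorem is trivial. Otherwise take
$N:=\lceil 4/(\delta\,\val_n(\D))\rceil$, so that
$4\eps\le\delta\,\val_n(\D)$.
\end{proof}

\begin{remark}\label{rem:priorfree}
The auction depends only on $n$, $\eps$ and $T$, and the derivation
of~\eqref{eq:revenue} uses nothing about the values except that they lie in
$[0,1]$. So~\eqref{eq:revenue} also holds for asymmetric, correlated or
adversarial values, provided that the buyers satisfy Definition~\ref{def:mb} on
those values with $\gamma<1/(2K)$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
A seller can extract almost the full surplus from several mean-based buyers
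without predicting how they react to one another. It is enough to make every
substantial underbid trail on every history. Two questions remain about the
size of the menu.
\begin{itemize}
\item Can the guarantee of Remark~\ref{rem:priorfree} be obtained with a number
of arms polynomial in $n$ and $1/\eps$, keeping prices in $[0,1]$? For one
buyer, polynomially many arms suffice~\cite{DSS19}.
\item Are exponentially many arms necessary if, as in Lemma~\ref{lem:main},
underbids must trail against arbitrary play by the other buyers?
\end{itemize}

\end{document}
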